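\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{Wilson Loop Expectations for Non-Abelian Gauge Fields Coupled to a Higgs Boson at Arbitrary Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute Wilson loop expectations to leading order at large $\beta$ for a finite gauge group coupled to a Higgs field on $\Z^4$, for every Higgs coupling $\kappa>0$. In each ergodic Gibbs state the answer is the expected trace of a matrix raised to a Poisson power, with an error that is exponentially small in $\beta$ and uniform in $\kappa$. Earlier results required $\kappa$ to be very small or large. The proof shows that every periodic Gibbs state is reflection positive in axis and diagonal hyperplanes, and that this forces decorrelation even at a phase transition.
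\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and History}

Wilson \cite{Wilson} introduced loop observables in lattice gauge theory as a test for confinement. Chatterjee \cite{Chatterjee} found their leading behavior at weak coupling for the group $\Z_2$. He showed that it is governed by a Poisson number of minimal vortices on the loop. This was extended to finite abelian groups by Forsstr\"om, Lenells and Viklund \cite{FLV1}, and to general finite groups by Cao \cite{Cao}.

A Higgs field with coupling $\kappa$ makes the vortices interact through a spin system. Adhikari \cite{Adhikari} treated non-abelian groups when this spin system is nearly frozen (low disorder, large $\kappa$) or nearly independent (high disorder, small $\kappa$). Between these regimes the spin system undergoes its phase transitions, and the expansions used there do not converge. This paper covers the whole range of $\kappa$.

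\subsection{Organization of the Paper}

The rest of the introduction fixes notation and states the results. Section~\ref{sec:RP} proves reflection positivity and a Peierls bound for all $\kappa$. Section~\ref{sec:large} treats $\kappa\ge c_0\beta$, for a small constant $c_0$. Section~\ref{sec:decor} proves the decorrelation estimate, and Section~\ref{sec:mid} applies it to $\kappa\le c_0\beta$. Section~\ref{sec:fixed} identifies the rate at fixed $\kappa$. The appendix contains a geometric lemma about vortices.

\subsection{Preliminary Notation and Discussion}

We use the sup distance on $\Z^4$. We write $\Lambda_L=[-L,L]^4$, $\hat 1,\dots,\hat 4$ for the unit vectors, and $\tau_x$ for translation by $x$. The gauge group $G$ is finite and nontrivial, and is identified with its image under a faithful unitary representation $\rho$ of dimension $D$. Let $H$ be a finite subgroup of the unit circle and $\Gamma=HG$. Given a gauge field $\sigma_{xy}=\sigma_{yx}^{-1}\in G$ and a Higgs field $\phi_x\in H$, put
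\[
u_{xy}=\phi_x\sigma_{xy}\phi_y^{-1}\in\Gamma .
\]
The holonomy of a path is the ordered product of $u$ along it. The holonomy $u_p$ of a plaquette lies in $G$. Set
\[
\Delta(u)=D-\re\Tr u=\tfrac12\|1-u\|_{HS}^2,\qquad w=e^{-2\beta\Delta},\qquad v=e^{-2\kappa\Delta}.
\]
A configuration has weight $\prod_p w(u_p)\prod_e v(u_e)$, the products being over unoriented cells. This is the model of \cite[Section 3]{Adhikari}. Let $\Delta_0$ and $\Delta_1$ be the minima of $\Delta$ on $G\setminus\{1\}$ and $\Gamma\setminus\{1\}$, and let $G_0=\{g\in G:\Delta(g)=\Delta_0\}$.

A \emph{Gibbs state} is a solution of the DLR equations on $\Z^4$. It is \emph{periodic} if it is invariant under a full-rank sublattice, and \emph{ergodic} if it is invariant and ergodic under $\Z^4$. An \emph{observable} is a real function of finitely many $u_e$. A \emph{loop} $\gamma$ is a closed path that uses no edge twice, and $W_\gamma$ is the trace of its holonomy. We use two local moves:
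\begin{enumerate}
\item[(i)] replace one $u_e$ by $gu_e$, where $g\in G$;
\item[(ii)] replace $u_{xy}$ by $ku_{xy}$ for all neighbors $y$ of one vertex $x$, where $k\in\Gamma$.
\end{enumerate}
Both come from local bijections of $(\sigma,\phi)$. By the DLR equations, they change probabilities by the ratio of the weights.

A plaquette is \emph{flat} if $u_p=1$ and \emph{excited} otherwise. Two plaquettes are adjacent if they are faces of a common 3-cube. A \emph{vortex} is a connected component of the excited plaquettes. Let $P(e)$ be the set of six plaquettes containing $e$. The six \emph{staples} of $e=(x,y)$ are the holonomies from $x$ to $y$ along the other three sides of these plaquettes. A vortex of the form $P(e)$ is \emph{minimal}. In that case the staples have a common value $s$, because a cube with two faces in $P(e)$ has its other faces flat. Then $u_e=gs$ for a \emph{flux} $g\in G\setminus\{1\}$, and resetting $u_e$ to $s$ removes the vortex.

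Positive constants $c,C$ depend only on $G,\rho,H$ and may change from line to line. We always assume $\beta\ge C$.

\subsubsection{Previous Work on the Higgs Model}

For cyclic groups the leading term was found in \cite{FLV2} when $\kappa$ is large ($\kappa>1.62$ for $\Z_2$), and extended to open lines in \cite{F1}. Forsstr\"om \cite{F2} later obtained much finer asymptotics for rectangular loops in the abelian model, at large $\kappa$ or small $\beta$. For non-abelian groups the closest results are the two regimes of \cite{Adhikari}. None of these leading-order formulas covers intermediate $\kappa$ at large $\beta$, even for $\Z_2$.

\subsection{Extension to All Values of $\kappa$}

\begin{thm}\label{thm:main}
Let $\beta\ge C$ and $\kappa>0$, and let $\mu$ be an ergodic Gibbs state. Define $\lambda_1,\dots,\lambda_D\ge0$ by \eqref{eq:Mlarge} if $\kappa>c_0\beta$ and by \eqref{eq:lambda} otherwise, and put $\lambda=\sum_i\lambda_i$. Then every loop $\gamma$ satisfies
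\begin{equation}\label{eq:main}
\Big|\mu(W_\gamma)-\sum_{i=1}^De^{-|\gamma|\lambda_i}\Big|\le Ce^{-c\beta}(1+|\gamma|\lambda).
\end{equation}
If $\rho$ is irreducible, the right side can be replaced by $Ce^{-c\beta}$.
\end{thm}

The $\lambda_i$ are the eigenvalues of a matrix $M$, which is a sum of $1-g$ over fluxes $g$, weighted by the density of minimal vortices. The main term equals $\E\Tr[(1-M/\lambda)^X]$, where $X$ is Poisson with mean $|\gamma|\lambda$. The case $\kappa=0$ is the subject of \cite{Cao}.

At fixed $\kappa$ the rate is determined by the spin model $\eta\in\Gamma^{\Z^4}$ with weight $\prod_{xy}v(\eta_x^{-1}\eta_y)$. For a translation-invariant Gibbs state $\nu$ of that model, define
\[
M_\nu=\frac18\sum_{y\sim0}\sum_{g\in G_0}\nu\Big(\frac{v(\eta_0^{-1}g\eta_y)}{v(\eta_0^{-1}\eta_y)}\Big)(1-g),\qquad m(\kappa)=\max_\nu\Tr M_\nu .
\]

\begin{thm}\label{thm:fixed}
Fix $\kappa>0$ and put $\alpha=e^{-12\beta\Delta_0}$. As $\beta\to\infty$, we have $\lambda/\alpha\to m(\kappa)$ uniformly over ergodic states. Every limit point of $(\lambda_i/\alpha)_i$ is the spectrum of $M_\nu$ for a maximizing $\nu$. In particular, if $D=1$, then
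\[
\mu(W_\gamma)=\exp\big(-|\gamma|\alpha\, m(\kappa)\big)+o(1)
\]
uniformly over all loops and all translation-invariant Gibbs states.
\end{thm}

No value of $\kappa$ is excluded. At a point of phase coexistence, the vortices select the phases in which they are most numerous.

\begin{rmk}
A translation-invariant Gibbs state is a mixture of ergodic ones \cite[Chapter 14]{Georgii}, so its Wilson loops are given by the corresponding mixture of \eqref{eq:main}. This covers all limits of periodic boxes. It also covers limits of the free boxes of \cite{Adhikari} after averaging over the position of the loop. We make no claim about a fixed loop in a finite free box. The error is additive, so we also do not determine the perimeter law for $|\gamma|\gg1/\lambda$.
\end{rmk}

\subsubsection{Informal Discussion}

Once the minimal vortices on $\gamma$ have been removed, they can be put back almost independently, with intensities that depend on the Higgs field. The difficulty is to show that these intensities average out along $\gamma$ when nothing is known about the phase diagram. They are matrices, so they must also be compared in a common frame, across distances on which many vortices occur. We construct such a frame with high probability. We then prove a decorrelation estimate that needs only approximate reflection positivity.

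Several ideas are borrowed. Resampling edges of $\gamma$ goes back to \cite{Chatterjee}, and enclosing vortices in merged boxes to \cite{Cao}. The field $\eta$ appears in \cite{FLV2,Adhikari}. Chessboard estimates \cite{FILS} were transferred to periodic Gibbs states in \cite{BK,HP}. The combination of axis and diagonal reflections in Section~\ref{sec:decor} is inspired by the sliding-scale infrared bound of Aizenman and Duminil-Copin \cite{ADC}.

\section{Reflection Positivity in Infinite Volume}\label{sec:RP}

\subsection{Mirrors and a Peierls Bound}

A \emph{mirror} is a reflection
\[
\theta x=x-(\bn\cdot x-q)\bar\bn,\qquad q\in\Z,\quad \bn\in\{\pm\hat\imath,\ \pm\hat\imath\pm\hat\jmath\},\quad \bar\bn=2\bn/(\bn\cdot\bn).
\]
The \emph{height} of $x$ is $\bn\cdot x-q$. A measure is \emph{reflection positive} for $\theta$ if it is $\theta$-invariant on observables and $\mu(F\,\theta F)\ge0$ for all observables $F$ supported at heights $\ge0$.

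Let $\calL$ be generated by $m\bn$ and $m(\Z^4\cap\bn^\perp)$, for an integer $m\geq 2$. Let $\E_N$ denote expectation for the model on the torus $\Z^4/2N\calL$. A mirror with normal $\bn$ fixes two hyperplanes, which cut this torus into halves. The torus measure is reflection positive for it. To see this, condition on the variables in the two hyperplanes. For an axis mirror the halves are then independent. For a diagonal mirror they are coupled only by bisected plaquettes. Each of these has weight $\exp(-\beta\|a-\theta a\|_{HS}^2)$, where $a$ is a holonomy in one half, and this kernel is positive definite.

We use the chessboard estimate \cite{FILS,Biskup} in the following form. Tile the torus by $T$ closed slabs or unit hypercubes, with an even number in each tiled direction, and assume reflection positivity in their faces. If $f_B\ge0$ depends on the tile $B$, then
\[
\E_N\prod_Bf_B\le\prod_B\big(\E_N f_B^{\rm all}\big)^{1/T}.
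\]
Here $f_B^{\rm all}$ is the product of the copies of $f_B$ placed in all tiles by repeated reflection.

\begin{lem}\label{lem:tangent}
If the Gibbs state $\mu$ is $\calL$-invariant and $f$ is an observable, then
\[
\mu(f)\le\liminf_{N\to\infty}(2N)^{-4}\log\E_N\exp\Big(\sum_{x\in\calL/2N\calL}\tau_xf\Big).
\]
\end{lem}
\begin{proof}
On a fundamental parallelepiped, the marginals of $\mu$ and of the torus measure agree up to a factor $e^{O(N^3)}$. Only $O(N^3)$ translates of $f$ cross its boundary. So we may replace $\E_N$ by $\mu$ and apply Jensen's inequality.
\end{proof}

\begin{lem}\label{lem:peierls}
Write $\mathsf w_p=w(u_p)$, $\mathsf w_e=v(u_e)$ and $C_0=(|G|^4|H|)^8$. For every translation-invariant Gibbs state and every finite set $\mathcal A$ of plaquettes and edges,
\[
\mu\Big(\prod_{a\in\mathcal A}\mathsf w_a^{-1}\Big)\le C_0^{|\mathcal A|}.
\]
\end{lem}
\begin{proof}
Call the product $\Phi$, and work first on a torus with $\calL=m\Z^4$. A cell $a$ lies in $N_a$ unit hypercubes, where $N_a=4$ for plaquettes and $N_a=8$ for edges. Hence $\Phi=\prod_Bf_B$ with $f_B=\prod_{a\in\mathcal A,\,a\subset B}\mathsf w_a^{-1/N_a}$. The function $f_B^{\rm all}$ is at most the reciprocal of the total weight, and the partition function is at least $1$. So $(\E_Nf_B^{\rm all})^{1/T}\le|G|^4|H|$. At most $8|\mathcal A|$ of the $f_B$ differ from $1$, which proves the bound on the torus.

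Take $m$ so large that the $\calL$-translates of $\mathcal A$ are disjoint. Expanding the product gives
$\E_N\prod_x(1+t\tau_x\Phi)\le(1+tC_0^{|\mathcal A|})^{(2N)^4}$ for $t>0$.
By Lemma~\ref{lem:tangent}, $\mu(\log(1+t\Phi))\le\log(1+tC_0^{|\mathcal A|})$. Divide by $t$ and let $t\downarrow0$.
\end{proof}

In particular, $j$ given plaquettes are all excited with probability at most $(C_0e^{-2\beta\Delta_0})^j$. Likewise, $j$ given edges all have $u_e\ne1$ with probability at most $(C_0e^{-2\kappa\Delta_1})^j$.

\subsection{Every Periodic State is Reflection Positive}

We first show that a Gibbs state is determined by its restriction to a half-space.

\begin{lem}\label{lem:UC}
Fix an axis mirror and an observable $F$. There is an observable $f$ supported at heights $\ge0$ such that $\nu(F)=\nu(f)$ for every Gibbs state $\nu$.
\end{lem}
\begin{proof}
Let the height be $x_1$. By induction on the depth, we may assume that $F$ is supported in $\{x_1\ge-1\}$. Call the edges in $\{x_1\ge0\}$ \emph{upper}. For neighbors $x,y$ of height $0$, write $x'=x-\hat1$ and put
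\[
a_x=u_{xx'},\qquad s_{xy}=u_{xx'}u_{x'y'}u_{y'y}.
\]
Then $F$ is a function of upper edges and finitely many $a_x$ and $s_{xy}$. We eliminate the $s_{xy}$ one at a time, and then the $a_x$.

To eliminate $s=s_{xy}$, put $b=u_{xy}$, $K=G$ and $\mathsf k=w$, and let $K$ act by move (i) on $xy$. To eliminate $a_x$, put $b=u_{x,x+\hat1}$, $s=a_x^{-1}b$, $K=\Gamma$ and $\mathsf k=v$, and let $K$ act by move (ii) at $x$. In this second case, use the variables $b^{-1}u_{xy}$ for the six edges at $x$ of height $0$.

In both cases $bs^{-1}\in K$. The action multiplies $b$ on the left and fixes $s$ and all the other variables. The product of the weights that change is $V\,\mathsf k(bs^{-1})$, where $V>0$ depends only on upper edges. We can write $F$ as a sum of terms $\mathbf 1_{\{b=b_0,s=s_0\}}F_0/V$, where $F_0$ is a function of the other variables and involves no new lower variable. By the DLR equations, for $b_1,s_1\in Kb_0$,
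\[
\nu\big(\mathbf 1_{\{b=b_1,s=s_1\}}F_0/V\big)=\mathsf k(b_1s_1^{-1})\,h(s_1),
\]
with $h$ independent of $b_1$. Therefore
\[
\nu\big(\mathbf 1_{\{b=b_1\}}F_0/V\big)=\sum_{s_1\in Kb_0}\mathsf k(b_1s_1^{-1})\,h(s_1).
\]
The matrix $\mathsf k(b_1s_1^{-1})$ is a Gaussian kernel on distinct points, so it is invertible. Hence $h(s_0)$ is a linear combination of the left sides, with coefficients independent of $\nu$. These left sides no longer involve the variable being eliminated.
\end{proof}

\begin{lem}\label{lem:sym}
Let $\mu$ be a periodic Gibbs state, $\theta$ a mirror, and $f$ an observable supported at heights $\ge0$. Some periodic Gibbs state $\mu'$ is reflection positive for $\theta$ and satisfies $\mu'(f)\ge\mu(f)$.
\end{lem}
\begin{proof}
Translate so that $q=0$. Choose $m$ so that $\mu$ is $\calL$-invariant and $f$ is supported in the slab $0\le\bn\cdot x\le m\,\bn\cdot\bn$. On the torus, let $\Psi$ be the sum of the translates of $f$ by $m(\Z^4\cap\bn^\perp)$. Let $\Psi'$ be the sum of the reflected copies of $\Psi$ in all $2N$ slabs. For $t>0$, the chessboard estimate gives
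\[
\E_N\exp\Big(t\sum_{x\in\calL/2N\calL}\tau_xf\Big)\le\E_Ne^{t\Psi'}.
\]
Let $\mu_{N,t}$ be the torus measure tilted by $e^{t\Psi'}$. It is $2\calL$-invariant and reflection positive for $\theta$. By convexity and symmetry,
\[
\log\E_Ne^{t\Psi'}\le t\mu_{N,t}(\Psi')=t(2N)^4\mu_{N,t}(f).
\]
Lemma~\ref{lem:tangent} gives $\liminf_N\mu_{N,t}(f)\ge\mu(f)$. Let $N\to\infty$ and then $t\downarrow0$ along subsequences. The DLR equations, periodicity and reflection positivity all pass to the limit.
\end{proof}

\begin{thm}\label{thm:RP}
If $\beta,\kappa>0$, every periodic Gibbs state is reflection positive for every mirror.
\end{thm}
\begin{proof}
Let $\theta$ be an axis mirror. Apply Lemma~\ref{lem:UC} to $F-\theta F$, and Lemma~\ref{lem:sym} to the resulting $f$. This gives
\[
\mu(F-\theta F)=\mu(f)\le\mu'(f)=\mu'(F-\theta F)=0.
\]
The same holds for $-F$. So, on observables, every periodic Gibbs state is invariant under all axis mirrors, and hence under $2\Z^4$.

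Any observable can be moved to positive heights by an element of $2\Z^4$. Lemma~\ref{lem:sym} therefore holds for every mirror with no condition on the support of $f$. Apply it to $f=\pm(F-\theta F)$, and to $f=-F\,\theta F$ with $F$ supported at heights $\ge0$.
\end{proof}

In particular, translation-invariant Gibbs states are invariant, on observables, under all lattice isometries.

\section{The Low Disorder Regime: Large $\kappa$}\label{sec:large}

In this section $\kappa\ge c_0\beta$, where $c_0>0$ is arbitrary and constants may depend on it. We write $n=|\gamma|$.

\subsection{Clouds}

Put $r_0=e^{-12\beta\Delta_0-2\kappa\Delta_0}$. Choose a constant $k\ge8$ such that $e^{-2\kappa\Delta_1k}\le e^{-\beta}r_0$, and let $d=10(k+1)^2$. An edge is \emph{active} if $u_e\ne1$. Join active edges that are at distance at most $d$. A component, together with the values of $u$ on it, is a \emph{cloud}. It is \emph{small} if it has at most $k$ edges. Extending a small cloud $Y$ by $1$ gives a configuration $u^Y$, whose weight we call $z(Y)$. Let $\calY_e$ be the set of possible small clouds whose excited set is $P(e)$. Its size is bounded.

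Let $Y\in\calY_e$. Resetting $u^Y_e$ to its staple value gives a flat field. So there is a function $\zeta$, equal to $1$ outside a finite set, such that $\zeta_xu^Y_{xy}\zeta_y^{-1}=1$ on all edges other than $e$. On $e$ this expression takes a value $g(Y)\in G\setminus\{1\}$. The set $\{\zeta\ne1\}$ has at most $k+1$ boundary edges. By the isoperimetric inequality it has at most $(k+1)^2$ vertices, so it lies within $d/3$ of $Y$. A small cloud with no excited plaquette is gauged away completely in the same manner. Define
\begin{equation}\label{eq:Mlarge}
M=\sum_{Y\in\calY_e}z(Y)(1-g(Y)),\qquad \lambda_i=\text{the eigenvalues of }M.
\end{equation}
By lattice symmetry, $M$ does not depend on the oriented edge $e$. Reversing $e$ inverts $g(Y)$, so $M$ is Hermitian, and hence nonnegative. Conjugating $Y$ shows that $M$ commutes with $G$. With $r=\sum_{Y\in\calY_e}z(Y)$, we have
\[
r_0\le r\le Ce^{-12\beta\Delta_0},\qquad \Delta_0r\le\lambda\le2Dr.
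\]

\begin{rmk}
The cloud consisting of $e$ alone need not dominate \eqref{eq:Mlarge}. Take $G=\Z_4$, $H=\Z_{100}$ and $t=2\pi/100$. Rotating $\phi$ by $t$ at one end of $e$ lowers $\sum_{e'}\Delta(u_{e'})$ from $1$ to $1-\sin t+7(1-\cos t)$.
\end{rmk}

\subsection{Approximation by a Poisson Random Variable}

\begin{lem}\label{lem:hardcore}
Suppose each edge $e$ of $\gamma$ may receive one defect from a list of total weight $a_e\le a$, and only defects at bounded distance can conflict. Give each conflict-free choice probability proportional to the product of its weights. This law is within total variation distance $Cna^2$ of the law in which edges choose independently, a defect of weight $z$ having probability $z/(1+a_e)$.
\end{lem}
\begin{proof}
The first law is the second conditioned on the absence of conflicts. A conflict has probability at most $Cna^2$.
\end{proof}

\begin{prop}\label{prop:large}
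Theorem~\ref{thm:main} holds for $\kappa\ge c_0\beta$.
\end{prop}
\begin{proof}
Call a configuration bad if some cloud within distance $d$ of $\gamma$ is not small, or has an excited set that is neither empty nor of the form $P(e)$. A cloud that is not small contains $k+1$ joined active edges near $\gamma$. A small cloud of the second kind has weight at most $e^{-16\beta\Delta_0-2\kappa\Delta_0}$, by Lemma~\ref{lem:geom} in the appendix. So by Lemma~\ref{lem:peierls}, bad configurations have probability at most $Cnr_0e^{-c\beta}$.

In any other configuration, the functions $\zeta$ of the clouds near $\gamma$ have separated supports. Gauging by all of them gives $W_\gamma=\Tr\prod_{e\in\gamma}g_e$. Here $g_e=g(Y)$ if a cloud $Y\in\calY_e$ is present, and $g_e=1$ otherwise.

Delete all clouds in $\bigcup_{e\in\gamma}\calY_e$ and call the result $u^0$. Inserting such a cloud is a composition of local moves. So, given $u^0$, the deleted clouds have the law of Lemma~\ref{lem:hardcore}, with weights $z(Y)$. Clouds within distance $d$ of an active edge of $u^0$ are omitted from the lists.

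Call $e$ \emph{free} if $u^0$ has no active edge within distance $4kd$ of it. Under the independent law, the mean of $g_e$ is $1-M/(1+r)$ if $e$ is free, and is $1+O(r)$ in any case. The expected number of edges that are not free is at most $Cne^{-2\kappa\Delta_1}$. All these means are contractions, so telescoping gives
\[
|\mu(W_\gamma)-\Tr e^{-nM}|\le Cn\big(r_0e^{-c\beta}+r^2+re^{-2\kappa\Delta_1}\big)\le Cnre^{-c_1\beta}
\]
for a constant $c_1>0$. This proves \eqref{eq:main}.

Now let $\rho$ be irreducible, so that $M=\lambda/D$ by Schur's lemma. Choose $J\subset\gamma$ with $|J|\ge cn$ and mutual distances greater than $8kd$. Delete only the clouds in $\calY_e$ with $e\in J$. Given the result, the insertions are exactly independent. Inserting $Y$ at $e$ is gauge equivalent to inserting the factor $g(Y)$ there. So each free edge of $J$ multiplies the conditional expectation of $W_\gamma$ by a scalar in $[0,1-cr]$. By Markov's inequality, at least half of $J$ is free except with probability $Ce^{-2\kappa\Delta_1}$. Hence
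\[
|\mu(W_\gamma)|\le De^{-cnr}+Ce^{-c\beta}.
\]
Use this when $nr>e^{c_1\beta/2}$, where the main term is also negligible, and use the previous bound otherwise.
\end{proof}

\section{Decorrelation Estimates}\label{sec:decor}

Let $(\xi_e)$ be vectors of norm at most $1$ in a real Hilbert space, indexed by the oriented edges of $\Lambda_L$, where $L\le\infty$. For a finite linear combination $f=\sum f(e)e$, we write $\langle f,f'\rangle$ and $\|f\|$ for the inner product and norm of the vectors $\sum f(e)\xi_e$. We put $\|f\|_1=\sum|f(e)|$. The position of an edge is that of its initial vertex. An edge is \emph{even} if the coordinates of this vertex have even sum.

Fix $\ell\ge1$ and $0\le\eps<1$. We assume the following whenever all the edges involved lie in $\Lambda_L$.
\begin{enumerate}
\item[(A1)] A lattice isometry applied to both $e$ and $e'$ changes $\langle e,e'\rangle$ by at most $\eps$.
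\item[(A2)] $\langle f,\theta f\rangle\ge-\eps\|f\|_1^2$ for every mirror $\theta$ and every $f$ supported at heights $\ge\ell$.
\end{enumerate}
Let $Q_R$ be the average of $\tau_x$ over $x\in2\Z^4\cap[0,R)^4$.

\begin{prop}\label{prop:decor}
\emph{(a)} If $R\ge2$ is a power of two, $R\le L/C$ and $e\subset\Lambda_{L/C}$, then
\[
\|Q_{2R}e-Q_Re\|^2\le C(\ell/R+\eps^{1/4}).
\]
\emph{(b)} Let $C\le L<\infty$, and let $J,J'$ be sets of at least $N$ even edges of $\Lambda_{L^{1/3}}$. The averages of $\xi$ over $J$ and over $J'$ differ in norm by at most
\[
C_\ell\big(N^{-c}+(\eps^{1/8}\log L)^c\big).
\]
\end{prop}

The idea is that correlations are smooth away from the origin, so averages over large patches have small increments. Reflection positivity makes these increments negatively correlated, so they add up slowly.

\subsection{Smoothness of Correlations}

Write $\nabla_z=\tau_z-1$ and $\square_z=\tau_z-2+\tau_{-z}$.

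\begin{lem}\label{lem:smooth}
Let $z=t\bar\bn$, and let $t,j\ge1$ be integers. Suppose the positions $x,x'\in\Lambda_{L/C}$ of $e,e'$ satisfy $|\bn\cdot(x'-x)|\ge C(\ell+jt)$. Then
\[
|\langle e,\square_ze'\rangle|\le C(j^{-2}+\eps j^2),\qquad |\langle e,\nabla_ze'\rangle|\le C(j^{-1}+\eps j^3).
\]
\end{lem}
\begin{proof}
Take a mirror $\theta$ with normal $\bn$ about halfway between the two edges. By symmetry we may assume $e'$ has positive height. Put $B(f,f')=\langle\theta f,f'\rangle$.

Let $a$ be one of the edges $\theta e$, $e'$, $\tau_{-z}e'$, and set $g(i)=\langle\theta a,\tau_{iz}a\rangle$. Each $\tau_{-iz}\theta$ is again a mirror. Apply (A2) to this mirror and $f=\square_za$, and use (A1). This shows that the fourth central difference of $g$ at $i$ is at least $-C\eps$ for $|i|\le j+1$. Summing four times,
\[
4\ge g(1+j)-2g(1)+g(1-j)\ge j^2\big(g(2)-2g(1)+g(0)\big)-C\eps j^4 .
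\]
The last bracket equals $B(\nabla_za,\nabla_za)+O(\eps)$. Therefore
\[
B(\nabla_za,\nabla_za)\le C(j^{-2}+\eps j^2).
\]
For $s\ge1$ and bounded $\|f\|_1,\|f'\|_1$, applying (A2) to $sf\pm f'/s$ gives
\[
2|B(f,f')|\le s^2B(f,f)+s^{-2}B(f',f')+Cs^2\eps .
\]
For the first claim take $s=1$, $f=\nabla_z\theta e$ and $f'=\nabla_z\tau_{-z}e'$. For the second take $s^2=j$, $f=\nabla_ze'$ and $f'=\theta e$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:decor}}

\textit{Part 1: One short step.}
Write $R=2Ks$, where $K\ge2$ and $s\ge2\ell$ are powers of two. Consider the average over a three-dimensional patch,
\[
P=\prod_{i=2}^4\Big(\frac1K\sum_{h=0}^{K-1}\tau_{2hs\hat\imath}\Big).
\]
Put $\nabla=\nabla_{s\hat1}$ and $\delta_1=K^{-2}+\eps K^2$. We claim that
\begin{equation}\label{eq:short}
\|\nabla Pe\|^2\le C\delta_1 .
\end{equation}
Let $P^*$ be $P$ with all translations reversed. By (A1), the left side is $-\langle e,P^*P\,\square_{s\hat1}e\rangle+O(\eps)$. Since $K$ is even, we can factor
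\[
P^*P=E\sum_yb(y)\tau_y,\qquad E=\prod_{i=2}^4\frac{\tau_{s\hat\imath}+\tau_{-s\hat\imath}}2 .
\]
Here $0\le b\le8K^{-3}$, and $y$ ranges over $\{0\}\times(s\Z)^3$ with $|y|\le2R$. Suppose $|y|=js$ and, say, $|y|=|y_2|$. We use the identity
\[
(\tau_{s\hat2}+\tau_{-s\hat2})\,\square_{s\hat1}=\square_{s(\hat2+\hat1)}+\square_{s(\hat2-\hat1)}-2\,\square_{s\hat2}.
\]
Each of the three normals on the right has $|\bn\cdot y|=js$. So Lemma~\ref{lem:smooth} gives
\[
|\langle e,E\,\square_{s\hat1}\tau_ye\rangle|\le C\big((1+j)^{-2}+\eps j^2\big),
\]
the bound being trivial for bounded $j$. There are at most $C(1+j)^2$ such $y$, and $j\le4K$. Summing proves \eqref{eq:short}.

\textit{Part 2: Many steps.}
Let $\theta$ be the mirror with normal $\hat1$ through the initial vertex of $e$, and put $f^\pm=\frac12P(e\pm\theta e)$. Then $\theta f^\pm=\pm f^\pm$, and both satisfy $\|\nabla f^\pm\|^2\le C\delta_1$.

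Applying (A2) to $f^-$ and the mirror $\tau_{-s\hat1}\theta$ gives $\langle f^-,\tau_{s\hat1}f^-\rangle\le C\eps$. Hence $\|f^-\|^2\le C\delta_1$.

For $f^+$, put $g(i)=\langle f^+,\tau_{is\hat1}f^+\rangle$ and $d_i=g(i)-g(i+1)$. We have
\[
2(g(0)-g(i))=\|\nabla_{is\hat1}f^+\|^2+O(\eps),
\]
so $d_0,d_1\le C\delta_1$. For $i\ge1$, applying (A2) to $\nabla f^+$ and the mirror $\tau_{-is\hat1}\theta$ gives $d_{i+1}\le d_i+C\eps$. Thus $g(0)-g(2K)\le CK\delta_1$. Combining the two parts,
\[
\|\nabla_{R\hat1}Pe\|^2\le C(K^{-1}+\eps K^3).
\]
Now $Q_R$ is an average of translates of $P$, so the same bound holds for $\nabla_{R\hat1}Q_Re$, and likewise in the other directions. Also $Q_{2R}$ is the average of $\tau_zQ_R$ over $z\in\{0,R\}^4$. Choose $K$ of order $\min(R/\ell,\eps^{-1/4})$. This proves (a), which is trivial when that minimum is bounded.

\textit{Part 3: Arbitrary sets of edges.}
Constants may now depend on $\ell$. Choose powers of two $R\asymp N^{1/16}$ and $R'\asymp L^{2/3}$, and put $\delta=R^{-1/2}+\eps^{1/8}\log L$. We may assume $\delta\le1$. Let $e\subset\Lambda_C$, and let $z\in2\Z^4$ with $|z|\le CL^{1/3}$. Sum (a) over dyadic scales, and use the trivial bound $\|\nabla_zQ_{R'}e\|\le C|z|/R'$. This gives
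\begin{equation}\label{eq:chain}
\|\tau_zQ_Re-Q_{R'}e\|\le C\delta .
\end{equation}
Let $\theta$ be a mirror near the origin. Choose $z\in2\Z^4$ with $|z|\le CR$ so that $f=\tau_zQ_R(e-\theta e)$ lies at heights $\ge\ell$. Then $\theta f=-\tau_{z'}Q_R(e-\theta e)$ for some $z'\in2\Z^4$. So (A2) and \eqref{eq:chain} give
\[
\|Q_{R'}(e-\theta e)\|^2\le C\delta.
\]
Modulo $2\Z^4$, any two even edges are related by boundedly many mirrors. Hence there is one vector $\bar\xi$ that is within $C\delta^{1/2}$ of $Q_Re$ for every even $e\subset\Lambda_{L^{1/3}}$.

Next let $e,e'$ have displacement $y$ with $|y|\ge R^2$, say $|y|=|y_1|$. Any $z\in2\Z^4$ with $|z|\le R$ is a sum of integer multiples, of size $O(R)$, of $2\hat1$ and of $\hat1\pm\hat\imath$ for $i=2,3,4$. The signs can be chosen so that each normal has $|\bn\cdot y|\ge|y|$. Apply the second bound of Lemma~\ref{lem:smooth} to each of these steps, with $j$ of order $\min(R,\eps^{-1/4})$. For even $e,e'$ we obtain
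\[
\langle e,e'\rangle=\langle Q_Re,Q_Re'\rangle+O(\delta)=\|\bar\xi\|^2+O(\delta^{1/2}).
\]
Expand the squared distance between the two averages in (b). The pairs closer than $R^2$ form a fraction at most $CR^8/N\le CN^{-1/2}$ of each sum. For all other pairs the terms $\|\bar\xi\|^2$ cancel, which proves (b). \qed

\section{The High and Intermediate Disorder Regimes}\label{sec:mid}

In this section $0<4D\kappa\le\beta\Delta_0$ and $\mu$ is ergodic. Inserting a minimal vortex of flux $g$ on an edge with value $u$, where there was no excitation, multiplies the weight by $z(g,u)$, where
\[
z(g,u)=w(g)^6\,\frac{v(gu)}{v(u)}.\qquad\text{Define}\qquad A(u)=\sum_{g\ne1}z(g,u)(1-g).
\]
Put $\underline a=e^{-12\beta\Delta_0-4D\kappa}$ and $\bar a=Ce^{-12\beta\Delta_0+4D\kappa}$. Then $\sum_{g\neq 1}z(g,u)$ and $\|A\|_{HS}$ are at most $\bar a$, and $1-A$ is a contraction. Writing $\re$ for the Hermitian part, we also have
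\begin{equation}\label{eq:A}
\re A(u)\ge\underline a\sum_{g\in G_0}(1-g),\qquad uA(u^{-1})u^{-1}=A(u)^* .
\end{equation}
The second identity follows from the substitution $g\mapsto u^{-1}g^{-1}u$.

If the box $x+\Lambda_\ell$ is flat, let $M_\ell(x)$ be the average of $U_{xy}A(u_{yy'})U_{xy}^{-1}$ over its oriented edges $(y,y')$. Here $U_{xy}$ is the holonomy from $x$ to $y$ inside the box. If the box is not flat, set $M_\ell(x)=0$. By \eqref{eq:A} this matrix is Hermitian and nonnegative. Write $\lambda_i(\cdot)$ for the $i$th smallest eigenvalue, and define
\begin{equation}\label{eq:lambda}
\lambda_i=\mu\big(\lambda_i(M_{\ell_\beta}(0))\big),\qquad \ell_\beta=\lfloor e^{\beta\Delta_0/4}\rfloor .
\end{equation}
The box of radius $\ell_\beta$ is flat except with probability $Ce^{-\beta\Delta_0}$. So $\lambda\ge c\underline a$, and if $\rho$ is irreducible then every $\lambda_i\ge c\underline a$.

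\subsection{Transport Around Vortices}

Let $L_0=e^{14\beta\Delta_0}$, $L=L_0^3$, $b=300$ and $b'=100(2b+3)$. A vertex is \emph{clear} if its distance to every excited plaquette exceeds $b$, and \emph{remote} if this distance exceeds $b'$. Let $\mathcal S$ be the event that no cube of side $2b'$ contains more than $100$ excited plaquettes of $\Lambda_{4L}$. By Lemma~\ref{lem:peierls},
\[
\mu(\mathcal S^c)\le CL^4e^{-202\beta\Delta_0}\le Ce^{-2\beta\Delta_0}.
\]

\begin{lem}\label{lem:frame}
On $\mathcal S$ there is $\eta:\Lambda_{2L}\to\Gamma$ such that $u_{xy}=\eta_x^{-1}\eta_y$ for all clear neighbors $x,y$. Moreover, for any path $\pi\subset\Lambda_L$ with remote endpoints, these endpoints are joined by a path of clear vertices within distance $b'$ of $\pi$.
\end{lem}
\begin{proof}
Let $1\le t\le b+1$. Surround each excited plaquette of $\Lambda_{4L}$ by the box of points within distance $t$ of it. While two boxes intersect, replace them by the smallest box containing both. A box formed from $j$ plaquettes has sides at most $j(2t+1)$. The first box with $j>100$ would have $j\le200$, which $\mathcal S$ excludes. So we end with disjoint boxes of side at most $100(2t+1)$. A vertex of $\Lambda_{3L}$ that is interior to none of them is at distance at least $t$ from all excited plaquettes.

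Take $t=1$. The boundary of each box meeting $\Lambda_{2L}$ is flat and simply connected, so $u_{xy}=\zeta_x^{-1}\zeta_y$ on it for some $\zeta$. Extend $\zeta$ to the interior arbitrarily, and redefine $u$ in the box by this formula. No edge between clear vertices changes. The new field is flat on $\Lambda_{2L}$, which gives $\eta$.

For the second claim take $t=b+1$, and reroute $\pi$ along the boundaries of the boxes.
\end{proof}

Set $\eta\equiv1$ off $\mathcal S$. For $e=(x,y)$ define
\[
\xi_e=\bar a^{-1}\eta_xA(u_e)\eta_x^{-1}.
\]
We regard these as vectors in the space of random matrices, with inner product $\mu(\re\Tr X^*X')$ and norm $\|\cdot\|_2$.

\begin{lem}\label{lem:A12}
The family $(\xi_e)$ satisfies (A1) and (A2) with $\ell=C$ and $\eps=Ce^{-2\beta\Delta_0}$.
\end{lem}
\begin{proof}
Let $\pi\subset\Lambda_L$ be a path from $x$ to $x'$. Let $U_\pi$ be the holonomy of the first clear path from $x$ to $x'$ within distance $b'$ of $\pi$, in some fixed ordering, and let $U_\pi=1$ if there is none. It depends only on edges within a bounded distance of $\pi$. Whatever the ordering, Lemma~\ref{lem:frame} shows that $U_\pi=\eta_x^{-1}\eta_{x'}$ except with probability $Ce^{-2\beta\Delta_0}$. So if $e,e'$ start at $x,x'$, then
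\[
\langle e,e'\rangle=\bar a^{-2}\mu\big(\re\Tr A(u_e)^*U_\pi A(u_{e'})U_\pi^{-1}\big)+O(e^{-2\beta\Delta_0}).
\]
Since $\mu$ is invariant under isometries, (A1) follows.

For (A2), walk parallel to an axis from one point of the support of $f$ to a vertex $o$ of height $0$. Let $o'$ be the vertex of height $\ell$ on this walk. Join $o'$ to each initial vertex $x$ in the support by a shortest path $\pi_x$ that stays at heights $\ge\ell$. Let $V_x$ be the holonomy of the segment from $o$ to $o'$, multiplied by $U_{\pi_x}$. If the constant $\ell$ is large enough, $V_x$ depends only on edges at heights $\ge0$. For each $x$, except with probability $Ce^{-2\beta\Delta_0}$,
\[
V_x=\eta_o^{-1}\eta_x,\qquad \theta V_x=\eta_o^{-1}\eta_{\theta x}.
\]
Put $F=\bar a^{-1}\sum_{e=(x,y)}f(e)V_xA(u_e)V_x^{-1}$. Then
\[
\langle f,\theta f\rangle=\mu(\re\Tr F^*\,\theta F)+O\big(e^{-2\beta\Delta_0}\|f\|_1^2\big).
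\]
The first term is nonnegative by Theorem~\ref{thm:RP}, applied to the real and imaginary parts of the entries of $F$.
\end{proof}

\subsection{Averaging the Intensity}

Let $\mathbf M$ be the Hermitian part of the average of $\bar a\xi_e$ over the even edges of $\Lambda_{L_0}$. It is a nonnegative random matrix.

\begin{lem}\label{lem:average}
If $J$ consists of $N$ even and $N$ odd oriented edges of $\Lambda_{L_0}$, then
\begin{equation}\label{eq:avg}
\Big\|\frac{\bar a}{2N}\sum_{e\in J}\xi_e-\mathbf M\Big\|_2\le C\bar a(N^{-c}+e^{-c\beta}).
\end{equation}
Moreover, for $1\le\ell\le\ell_\beta$,
\begin{equation}\label{eq:eig}
\|\lambda_i(\mathbf M)-\lambda_i\|_2\le C\bar ae^{-c\beta},\qquad
\|\lambda_i(M_\ell(0))-\lambda_i\|_2\le C\bar a(\ell^{-c}+e^{-c\beta}).
\end{equation}
\end{lem}
\begin{proof}
Reversing an odd edge gives an even one. By \eqref{eq:A}, $\xi_{-e}=\xi_e^*$ except with probability $Ce^{-2\beta\Delta_0}$. So \eqref{eq:avg} follows from Proposition~\ref{prop:decor}(b).

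Let $|x|\le C\ell^2$. Except with probability $Ce^{-\beta\Delta_0}$, the matrix $M_\ell(x)$ is unitarily conjugate to the average of $\bar a\xi_e$ over $x+\Lambda_\ell$. Put $F_x=\lambda_i(M_\ell(x))$. By \eqref{eq:avg} and Weyl's inequality,
\begin{equation}\label{eq:Fx}
\|F_x-\lambda_i(\mathbf M)\|_2\le C\bar a(\ell^{-c}+e^{-c\beta}).
\end{equation}
Now attach the observable $F_x/\bar a$ to every edge starting at $x$. By Theorem~\ref{thm:RP}, this family satisfies (A1) and (A2) with $\eps=0$, $L=\infty$, and $2\ell$ in place of $\ell$. Sum Proposition~\ref{prop:decor}(a) over all dyadic scales from $R\asymp\ell^2$ to infinity, and average over the sixteen shifts in $\{0,1\}^4$. By the ergodic theorem, the average of $F_x$ over $[0,R)^4$ is then within $C\bar a\ell^{-1/2}$ of $\mu(F_0)$ in $L^2$. So \eqref{eq:Fx} also holds with $\mu(F_0)$ in place of $F_x$. Taking $\ell=\ell_\beta$ gives the first bound in \eqref{eq:eig}. The second follows from the first and \eqref{eq:Fx}.
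\end{proof}

\subsection{Approximation by a Poisson Random Variable}

\begin{prop}\label{prop:mid}
There is $c_0>0$ such that Theorem~\ref{thm:main} holds for $0<\kappa\le c_0\beta$.
\end{prop}
\begin{proof}
Let $\gamma=(e_1,\dots,e_n)$, where $e_i$ starts at $x_i$ and $x_1=0$. Suppose first that $n\le L_0$.

\textit{Part 1: Resampling the minimal vortices.}
Remove all minimal vortices $P(e)$ with $e\in\gamma$, and call the result $u^0$. Call $e\in\gamma$ \emph{free} if no excited plaquette of $u^0$ lies in or is adjacent to $P(e)$. Given $u^0$, the removed vortices have the law of Lemma~\ref{lem:hardcore} on the free edges, with weights $z(g,u^0_e)$. Under the independent law, the flux at a free edge has mean $1-A(u_e^0)+O(\bar a^2)$. With $U_i=u^0_{e_1}\cdots u^0_{e_{i-1}}$, we obtain
\begin{equation}\label{eq:cond}
\mu(W_\gamma\mid u^0)=\Tr\Big[\prod_{i:\,e_i\text{ free}}\big(1-U_iA(u^0_{e_i})U_i^{-1}\big)\,U_{n+1}\Big]+O(n\bar a^2).
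\end{equation}

Let $\mathcal E$ be the event that $\mathcal S$ holds, $0$ is remote, and every vortex within distance $b$ of $\gamma$ is minimal. A non-minimal vortex has at least eight plaquettes, by Lemma~\ref{lem:geom}. Hence
\[
\mu(\mathcal E^c)\le C(e^{-2\beta\Delta_0}+ne^{-16\beta\Delta_0}).
\]
On $\mathcal E$, remove all vortices within distance $b$ of $\gamma$ to obtain a field $u^1$. It lies in $\mathcal S$ and agrees with $u^0$ on $\gamma$, and all vertices of $\gamma$ are clear for it. By Lemma~\ref{lem:frame}, clear paths for $u^1$ in $\Lambda_{2L}$ with the same endpoints have the same holonomy. In particular $U_{n+1}=1$.

If $x_i$ is remote for $u$, some path that is clear for $u$ joins $0$ to $x_i$. This path is unchanged and still clear in $u^1$, so $U_i=\eta_0^{-1}\eta_{x_i}$. Also $e_i$ is then free and $u^0_{e_i}=u_{e_i}$. The expected number of other indices is at most $Cne^{-2\beta\Delta_0}$, and each costs $C\bar a$ in a telescoping comparison. Thus \eqref{eq:cond} gives
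\[
\mu(W_\gamma)=\mu\Big(\Tr\prod_{i=1}^n(1-\bar a\xi_{e_i})\Big)+O\big(e^{-c\beta}(1+n\bar a)\big).
\]

\textit{Part 2: Replacing the intensities by their average.}
Cut $\gamma$ into arcs of even length $h\asymp\bar a^{-1/2}$. Discarding the remainder costs $Ch\bar a$. The product over one arc is $1-\bar a\sum\xi_e+O(h^2\bar a^2)$. Even and odd edges alternate along the arc. So by \eqref{eq:avg} this product differs from $e^{-h\mathbf M}$ by at most $Ch\bar ae^{-c\beta}$ in $L^2$. All the factors are contractions, so we may replace the whole product by $e^{-n\mathbf M}$. Using \eqref{eq:eig}, we get
\begin{equation}\label{eq:almost}
\Big|\mu(W_\gamma)-\sum_ie^{-n\lambda_i}\Big|\le Ce^{-c_1\beta}(1+n\bar a)
\end{equation}
for a constant $0<c_1\le\Delta_0$.

Set $c_0=c_1/(16D)$. For $\kappa\le c_0\beta$ we have $\bar a\le Ce^{c_1\beta/2}\underline a\le Ce^{c_1\beta/2}\lambda$, so \eqref{eq:main} follows. If $n>L_0$, then $n\lambda\ge ce^{\beta\Delta_0}$ and \eqref{eq:main} is trivial.

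\textit{Part 3: Long loops.}
Let $\rho$ be irreducible. Choose $J\subset\gamma$ with $|J|\ge cn$ so that no two edges of $J$ share a plaquette. Condition on $\phi$ and on $\sigma$ outside $J$. The variables $u_e$, $e\in J$, are then independent.

If the staples of $e$ have a common value $s$, then $g=u_es^{-1}$ equals $1$ with probability at least $1/2$. It equals each element of $G_0$ with probability at least $\underline a/2$. By Schur's lemma the average of $G_0$ is the scalar $1-\Delta_0/D$. So the conditional mean of $u_e$ has operator norm at most $1-c\underline a$. By Markov's inequality this applies to at least half of $J$, except with probability $Ce^{-2\beta\Delta_0}$. Hence
\[
|\mu(W_\gamma)|\le De^{-cn\underline a}+Ce^{-2\beta\Delta_0}.
\]
Use this and $\lambda_i\ge c\underline a$ when $n\underline a>e^{c_1\beta/4}$, and use \eqref{eq:almost} otherwise.
\end{proof}

Propositions~\ref{prop:large} and~\ref{prop:mid} together prove Theorem~\ref{thm:main}.

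\section{A More Precise Description at Fixed $\kappa$}\label{sec:fixed}

We prove Theorem~\ref{thm:fixed}. Constants may now depend on $\kappa$. For large $\beta$, Section~\ref{sec:mid} applies with $\bar a\le C\alpha$, and only the terms $g\in G_0$ survive in $A/\alpha$.

\textit{Part 1: Limit points.}
Take $\beta\to\infty$ along a sequence of ergodic states for which the law of $u$ converges and $\lambda_i/\alpha\to\lambda_i^*$. The limiting field is flat. Write it as $u_{xy}=\eta_x^{-1}\eta_y$, with $\eta_0$ uniform on $\Gamma$ and independent of $u$. The law of $\eta$ is translation invariant. It is a Gibbs state of the spin model, because move (ii) changes a single spin.

For fixed $\ell$, the spectrum of $M_\ell(0)/\alpha$ converges in law to that of the average over $\Lambda_\ell$ of
\[
\sum_{g\in G_0}\frac{v(\eta_x^{-1}g\eta_y)}{v(\eta_x^{-1}\eta_y)}(1-g).
\]
As $\ell\to\infty$, this average converges to $M_\nu$, where $\nu$ is the ergodic component. By \eqref{eq:eig}, almost every $M_\nu$ has spectrum $(\lambda_i^*)$. In particular $\limsup\lambda/\alpha\le m(\kappa)$. It remains to prove the reverse inequality.

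\textit{Part 2: Selection of the phase.}
Put $Y(u)=\sum_{g\in G_0}v(gu)/v(u)$. Then $\Tr M_\nu$ is $\Delta_0$ times the mean of $Y$ per edge, and $\lambda=\alpha\Delta_0\mu(Y(u_e))+o(\alpha)$.

Let $p(\beta)$ be the pressure per site, a convex function of $\beta$. Let $p_0$ be the pressure of the flat configurations. Dropping the weights between large cubes shows that $p(\beta)\to p_0$ as $\beta\to\infty$. By Lemma~\ref{lem:tangent}, $-12\mu(\Delta(u_p))$ is a subgradient of $p$ at $\beta$.

The plaquette $p$ lies in a non-minimal vortex with probability $O(e^{-16\beta\Delta_0})$. By the DLR equations, each of its four edges is the center of a minimal vortex of flux $g$ with probability $\mu(z(g,u_e))+o(\alpha)$. Therefore
\begin{equation}\label{eq:sub}
12\mu(\Delta(u_p))=48\lambda+o(\alpha).
\end{equation}
Integrating from $\beta$ to $\infty$ and using Part 1,
\[
p(\beta)-p_0\le4\alpha\, m(\kappa)/\Delta_0+o(\alpha).
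\]

For the opposite bound, take a flat configuration in a box $\Lambda$. Insert pairwise disjoint, non-adjacent minimal vortices with fluxes in $G_0$ at interior edges. The flat configuration can be recovered from the result. Admit the edges one at a time. Each is blocked by earlier insertions with probability at most $C\alpha$. So the total weight is multiplied by at least
\[
\exp\Big(\alpha\sum_eY(u_e)-C\alpha^2|\Lambda|\Big).
\]
The flat configurations are distributed as the spin model. Apply Jensen's inequality as in Lemma~\ref{lem:tangent}, with a maximizing state $\nu$. This gives $p(\beta)-p_0\ge4\alpha\, m(\kappa)/\Delta_0-C\alpha^2$.

Finally, for fixed $h>0$, convexity and \eqref{eq:sub} give
\[
48\lambda+o(\alpha)\ge\frac{p(\beta)-p(\beta+h)}h=\frac{4\alpha\, m(\kappa)}{\Delta_0}\cdot\frac{1-e^{-12\Delta_0h}}h+o(\alpha).
\]
Let $\beta\to\infty$ and then $h\downarrow0$. We obtain $\liminf\lambda/\alpha\ge m(\kappa)$, and so the states $\nu$ in Part 1 are maximizing. For $D=1$, the last assertion of the theorem follows from Theorem~\ref{thm:main} and the ergodic decomposition. \qed

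\appendix
\section{Details on Vortex Geometry}

If five faces of a 3-cube are flat, so is the sixth. Hence no 3-cube has exactly one face in a given union of vortices. Part (a) below refines the bound of seven plaquettes in \cite{Cao}.

\begin{lem}\label{lem:geom}
Let $\Sigma$ be a finite nonempty union of vortices that is not of the form $P(e)$.
\begin{enumerate}
\item[(a)] $|\Sigma|\ge8$.
\item[(b)] If $\Sigma$ is the whole excited set, then $\sum_e\Delta(u_e)\ge\Delta_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Call a hyperplane $\{x_i=q\}$ \emph{occupied} if it contains a plaquette of $\Sigma$. Each plaquette lies in two such hyperplanes. The plaquettes of $\Sigma$ in an occupied hyperplane are edges of the dual three-dimensional lattice, and they form a graph with no vertex of degree one. So they contain a cycle. This cycle has at least four plaquettes, of at least two orientations. Hence occupied hyperplanes occur in at least three directions.

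Suppose that no two occupied hyperplanes are parallel. Take as origin a vertex lying on all of them. A plaquette of $\Sigma$ then has the form $[l,l+1]\times[l',l'+1]\times\{0\}^2$, up to a permutation of coordinates. Consider the cube above it in the third direction. If the plaquette has no edge on a coordinate axis, no other face of this cube can lie in $\Sigma$, which is impossible. If it has an edge $e$ on an axis but does not contain $0$, the only possible other face is the one containing $e$. Repeating this in the other directions gives $P(e)\subset\Sigma$. Thus
\begin{equation}\label{eq:structure}
\Sigma\text{ is a disjoint union of }\Sigma_0\text{ and sets }P(e),
\end{equation}
where $\Sigma_0$ consists of the plaquettes of $\Sigma$ containing $0$, and each $e$ is an axis edge not containing $0$.

(a) If at least four hyperplanes are occupied, then $2|\Sigma|\ge16$. If exactly three are occupied, they meet in a line. Choose the origin on this line and far from $\Sigma$. Then $\Sigma_0$ is empty, so $|\Sigma|\ge12$ by \eqref{eq:structure}.

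(b) Let $\Sigma'\subset\Sigma$ have $N$ plaquettes, of which $N_e$ contain $e$. By the triangle inequality, $\sqrt{\Delta_0}\le\sum_{e\subset p}\sqrt{\Delta(u_e)}$ for each $p\in\Sigma'$. Summing and applying Cauchy--Schwarz,
\[
\sum_{e:\,N_e>0}\Delta(u_e)\ge\Delta_0\,\frac{N^2}{\sum_eN_e^2}.
\]
We bound this ratio from below in three cases.

First, suppose two parallel hyperplanes are occupied. Take a cycle in each. A cycle of length four has ratio $16/28$. A longer one has $N\ge6$ and all $N_e\le3$, so its ratio is at least $N/12\ge1/2$. The two cycles involve disjoint sets of edges, so their bounds add up to at least $\Delta_0$.

Second, suppose $\Sigma$ contains disjoint sets $P(e)$ and $P(e')$. For their union, $N=12$ and $N_e=N_{e'}=6$, and every other edge lies in at most two of the plaquettes. So the denominator is at most $72+2\cdot36=N^2$.

In the remaining case \eqref{eq:structure} holds, and $\Sigma_0$ is neither empty nor of the form $P(e)$. Remove the sets $P(e)$ in \eqref{eq:structure} by resetting their central edges. The boundary of $\Lambda_1$ is then flat, so we may gauge $u$ to $1$ on it. A plaquette at $0$ is now excited exactly when its two edges leaving $0$ carry different values. No seven of the eight edges leaving $0$ carry the same value. So we can split them into groups of sizes $j$ and $8-j$, with $2\le j\le4$, that have no value in common. Let $\Sigma'$ consist of the plaquettes with one edge in each group. Then $N\ge j(7-j)\ge10$. The two groups contribute at most $(8-j)N$ and $jN$ to the denominator, and the outer edges contribute $2N$. The total is at most $10N\le N^2$.
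\end{proof}

\begin{thebibliography}{99}
\bibitem{Adhikari} A. Adhikari. Wilson loop expectations for non-abelian gauge fields coupled to a Higgs boson at low and high disorder. arXiv:2111.07540.
\bibitem{ADC} M. Aizenman and H. Duminil-Copin. Marginal triviality of the scaling limits of critical 4D Ising and $\phi^4_4$ models. \emph{Ann. of Math.} 194 (2021).
\bibitem{Biskup} M. Biskup. Reflection positivity and phase transitions in lattice spin models. arXiv:math-ph/0610025.
\bibitem{BK} M. Biskup and R. Koteck\'y. Forbidden gap argument for phase transitions proved by means of chessboard estimates. arXiv:math-ph/0505011.
\bibitem{Cao} S. Cao. Wilson loop expectations in lattice gauge theories with finite gauge groups. arXiv:2001.05627.
\bibitem{Chatterjee} S. Chatterjee. Wilson loops in Ising lattice gauge theory. arXiv:1811.09770.
\bibitem{F1} M. P. Forsstr\"om. Wilson lines in the abelian lattice Higgs model. \emph{Comm. Math. Phys.} 405 (2024), 275.
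\bibitem{F2} M. P. Forsstr\"om. Pure perimeter laws for Wilson lines observables. \emph{J. Stat. Phys.} 193 (2026), 86. arXiv:2409.20085.
\bibitem{FLV1} M. P. Forsstr\"om, J. Lenells and F. Viklund. Wilson loops in finite Abelian lattice gauge theories. arXiv:2001.07453.
\bibitem{FLV2} M. P. Forsstr\"om, J. Lenells and F. Viklund. Wilson loops in the abelian lattice Higgs model. \emph{Probab. Math. Phys.} 4 (2023), 257--329.
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon. Phase transitions and reflection positivity. I. \emph{Comm. Math. Phys.} 62 (1978), 1--34.
\bibitem{Georgii} H.-O. Georgii. \emph{Gibbs Measures and Phase Transitions}. De Gruyter, second edition, 2011.
\bibitem{HP} D. Hadas and R. Peled. Columnar order in random packings of $2\times2$ squares on the square lattice. arXiv:2206.01276.
\bibitem{Wilson} K. G. Wilson. Confinement of quarks. \emph{Phys. Rev. D} 10 (1974), 2445--2459.
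\end{thebibliography}

\end{document}
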